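# Optimal Lockdown at Every Level of Enforcement: A Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an SIR model with undiagnosed agents, Phelan and Toda (2022) proved that static efficient activity never exceeds equilibrium activity. We study planners with any degree of enforcement in the continuum version of their model. We first prove that the equilibrium is unique and has a continuously differentiable value function. We then identify the states from which every planner curtails activity, whatever the preferences and the vaccine arrival rate. With perfect testing these are exactly the states with $RS+\sqrt{RI}\le1$, where $R$ is the reproduction number at full activity. With imperfect testing we give an explicit prevalence threshold, which is exact for $RS\ge1/2$ and correct within a factor of three otherwise. Before herd immunity, a planner with any given degree of enforcement may encourage activity.

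## 1 Introduction

A government that restricts activity during an epidemic cannot know how long it will be obeyed. Nor is it likely to know how its citizens trade activity against health, or when a vaccine will come. It is therefore useful to know when the direction of the optimal intervention is independent of all these things.

Phelan and Toda (2022), henceforth PT, provide a framework for this question. Agents who have not been diagnosed choose their activity, and a planner dictates it until enforcement collapses, which happens at a rate $\eta$. Society then returns to equilibrium. The main theorem of PT compares the equilibrium action $a^*$ with the *static efficient* action $a^\dagger$, which is optimal when the evolution of the epidemic is held fixed. It states that $a^*/2\le a^\dagger\le a^*$, and that the gap vanishes as testing becomes perfect. PT interpret $a^\dagger$ as the case $\eta=\infty$ and study $\eta=0$ numerically.

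This paper treats the whole range $0\le\eta\le\infty$. We use the continuous-time, continuum version of the model from their online appendix, and obtain three results.

First, the equilibrium is unique from every state, and its value function is continuously differentiable (Theorem 3.2). This needs no restriction on the severity of the disease or on discounting. It makes the planner's problem well defined, since the outcome after enforcement collapses is then determinate.

Second, and this is the main result, an explicit prevalence threshold governs whether the comparison of PT extends to all planners (Theorem 3.5). Below it, every optimal plan in every economy satisfies $a_t\le a^\dagger\le a^*$. Above it, and at every state before herd immunity, there is an economy in which a planner with short enforcement raises activity. The threshold is exact unless testing is imperfect and fewer than half as many agents are susceptible as at herd immunity. In that remaining case we determine it only within a factor of three.

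Third, before herd immunity the comparison fails for every fixed $\eta$ and every utility function on $[0,1]$, once infection is costly enough and discounting slow enough (Theorem 3.7).

The theorem of PT is correct as a statement about $a^\dagger$. Our results do change its interpretation, because $a^\dagger$ is in general not the limit of optimal plans as $\eta\to\infty$ (Proposition 3.3). In particular, the incentive to intervene does not disappear with perfect testing.

### 1.1 Related literature

That agents may distance too much is known. Rachel (2020) derives this in an analytical model. Garibaldi, Moen and Pissarides (2023) trace it to agents who wait for others to produce herd immunity. Gonzalez-Eiras and Niepelt (2025) prove that lockdown gives way to stimulus in a model with one state variable. Theorem 3.7 rests on the same mechanism, and on the long phase of nearly constant prevalence described by Toxvaerd (2020) and Farboodi, Jarosch and Shimer (2021).

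Equilibrium existence is proved by PT for a finite population, and by Elie, Hubert and Turinici (2020) in a mean field model. Uniqueness results cover a fixed perceived cost of infection (Carnehl, Fukuda and Kos, 2023), an explicitly solvable cost (Schnyder et al., 2025), and the model with births of McAdams, Song and Zou (2023). Olson and Reluga (2026) prove uniqueness in an SI game with linear costs and describe the general question as unresolved. Our proof follows equilibria backward from the end of the epidemic, as in the algorithm of McAdams (2020). It then bounds a Riccati equation, a standard device for forward–backward systems (Ma et al., 2015).

Our contribution consists of the bounds that make this device work for all parameters, and of the threshold for all levels of enforcement.

## 2 SIR model with imperfect testing

### 2.1 Model

**Agents and information.** There is a unit mass of agents, of whom $S$ are susceptible and $I$ infected. An infection is diagnosed with probability $\sigma\in(0,1]$. Agents never diagnosed are called *unknown* and have mass $U=1-\sigma+\sigma S$. They choose activity $a\in A=[\underline a,1]$, where $0\le\underline a<1$. Diagnosed infected agents take a fixed action $a_I$.

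**Transmission.** Infections occur at rate $\beta a(\sigma a_I+(1-\sigma)a)SI$, and infected agents are removed at rate $\gamma$. Define
$$R=\frac{\beta(\sigma a_I+1-\sigma)}{\gamma},\qquad \theta=\frac{1-\sigma}{\sigma a_I+1-\sigma},\qquad g(a)=1-\theta+\theta a,\qquad h(a)=ag(a).$$
We measure time so that $\gamma=1$ and use the state $z=(s,i)=(RS,RI)$. Herd immunity means $s\le1$. A *plan* is a measurable path $t\mapsto a_t\in A$. It generates
$$\dot s=-h(a)si,\qquad \dot i=(h(a)s-1)i. \tag{2.1}$$
It is harmless to let $z$ range over all of $Z=(0,\infty)^2$. Since $\dot s+\dot i=-i$, every plan satisfies
$$\int_0^\infty i_t\,dt\le s_0+i_0,\qquad i_t\to0,\qquad s_t\ge s_0e^{-(s_0+i_0)}. \tag{2.2}$$
Put $p=\sigma S/U\in(0,1]$. As functions of $s$, the quantities $U$ and $p$ satisfy $sU'/U=p$ and $sp'/p=1-p$.

**Preferences.** We work with costs. In the notation of PT, $c=-ru$ is the flow cost of distancing and $L=-V_{I_k}$ is the cost of a diagnosed infection. The effective discount rate is $\rho=r+\nu$, the sum of the rate of time preference and the vaccine arrival rate.

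### 2.2 Assumptions

**Assumption 1.** We have $0<a_I\le 1$ and $L>0$. The function $c$ is $C^2$ on $A$, with $c(1)=0$, $c'<0$ and $c''>0$.

**Assumption 2.** Unknown agents take the aggregate path as given. On and off the equilibrium path, they believe themselves susceptible with probability $S/U$.

Apart from $a_I>0$, which gives $\theta<1$, these assumptions are those of PT. The parameters $(\beta,\gamma,\sigma,a_I)$ are fixed throughout. An *economy* is a choice of $(\underline a,c,L,\rho)$ with $\rho>0$. Sections 3.1 and 3.2 also allow the limiting case $\rho=0$.

## 3 Equilibrium analysis

### 3.1 Individual best response

Suppose that the others follow the plan $\bar a$, and let $\lambda=pi\,g(\bar a)$. An unknown agent who takes action $a$ is diagnosed at rate $\lambda a$. Her cost at date $t$ is
$$v_t=\inf_a\int_t^\infty e^{-\int_t^{t'}(\rho+\lambda a)}\,\bigl(c(a)+\lambda aL\bigr)\,dt'. \tag{3.1}$$
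Let $m=L-v$ be her private loss from a diagnosed infection. The choice $a\equiv1$ gives
$$Le^{-(s_t+i_t)}\le Le^{-\int_t^\infty i}\le m_t\le L, \tag{3.2}$$
so $m_t\to L$. The Bellman equation is $\dot m=\rho(m-L)+\min_a\{c(a)+a\lambda m\}$. By the usual verification argument, a solution with $m_t\to L$ gives the value, and a plan is optimal exactly when it attains the minimum almost everywhere.

### 3.2 Definition and uniqueness of equilibrium

**Definition 3.1.** An *equilibrium* from $z$ is a plan $\bar a$ that attains $v_0$ in (3.1). Plans that agree almost everywhere are identified.

Put $y=pim$. In equilibrium, $a$ minimizes $a'\mapsto c(a')+a'g(a)y$. Since $c'(a)+g(a)y$ is strictly increasing in $a$, this determines $a=\phi(y)$. The function $\phi$ is Lipschitz, nonincreasing, and $C^1$ except at two kinks. It equals $1$ exactly when $y\le|c'(1)|$.

Let $K(y)=c(\phi(y))+h(\phi(y))y$ be the minimum value. Then $K(y)\le y$, and $K\le c(0)$ if $\underline a=0$. Equilibria correspond to the positive solutions of (2.1) and
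$$a=\phi(y),\qquad \dot m=\rho(m-L)+K(y) \tag{3.3}$$
that satisfy $m_t\to L$.

**Theorem 3.2 (Existence and uniqueness).** *For every $z\in Z$ and $\rho\ge0$ there is exactly one equilibrium. Its cost $v(z)$ is continuously differentiable in $z$. Both $v$ and $\nabla v$ are jointly continuous in $(z,\rho,L)$.*

This proof and the other long ones are in Appendix A. By uniqueness the equilibrium is Markov. We write $m(z)=L-v(z)$, $y(z)=pi\,m(z)$ and $a^*(z)=\phi(y(z))$.

### 3.3 Externalities and enforcement

A planner whose enforcement collapses at rate $\eta\in[0,\infty)$ chooses a plan to minimize
$$V=\int_0^\infty e^{-(\rho+\eta)t}\,\frac{U_t}{U_0}\,\bigl[c(a_t)+p_ti_th(a_t)L+\eta v(z_t)\bigr]\,dt. \tag{3.4}$$
This is the welfare criterion of PT, because the plan does not affect agents who are already diagnosed. An optimal plan exists by weak compactness: with $h$ as the control, the dynamics are affine and the bounded running cost is convex.

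The static efficient action $a^\dagger(z)$ minimizes $c(a)+h(a)y(z)$. Since $h'\ge g$, we have $a^\dagger\le a^*$, with equality if $\sigma=1$. This is the comparison of PT. The limit of short enforcement is a different action. Define
$$Y^\infty(z)=y(z)+si\,(v_i-v_s),\qquad H(a,z)=c(a)+h(a)Y^\infty(z).$$
The function $H(\cdot,z)$ is strictly convex or strictly decreasing, so it has a unique minimizer $a^\infty(z)$.

**Proposition 3.3 (Short enforcement).** *As $\eta\to\infty$, optimal plans from $z$ satisfy $\int_0^\infty\eta e^{-\eta t}|a_t-a^\infty(z)|\,dt\to0$.*

*Proof.* Equation (3.3) reads $\rho v=H(a^*,z)-iv_i$. Differentiate $e^{-(\rho+\eta)t}U_tv(z_t)$ along any plan and integrate over $[0,T]$. This gives
$$V-v(z)=\int_0^Te^{-(\rho+\eta)t}\frac{U_t}{U_0}\bigl[H(a_t,z_t)-H(a^*(z_t),z_t)\bigr]dt+O(e^{-(\rho+\eta)T}). \tag{3.5}$$
Take $T=1$. By continuity, uniformly over plans,
$$\eta(V-v(z))=\int_0^\infty\eta e^{-\eta t}H(a_t,z)\,dt-H(a^*(z),z)+o(1).$$
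Comparison with the constant plan $a^\infty(z)$ proves the claim. ∎

A brief intervention moves the state only slightly, but its direct effect on welfare is just as slight. Hence the dynamic externality $v_i-v_s$ survives in the limit.

**Definition 3.4.** A plan *curtails activity* if $a_t\le a^*(z_t)$ for almost every $t$. A state is *robust* if, in every economy and for every $\eta\in[0,\infty)$, every optimal plan from that state curtails activity.

Define
$$\alpha=\frac{(1-p)i}{s}=\frac{(1-\sigma)I}{SU},\qquad w(s)=\frac1{(1-s)^2}+\int_0^1\frac{\theta a\,da}{(1-sh(a))^2}\quad(s<1).$$

**Theorem 3.5 (Lockdown at every level of enforcement).** *Let $z=(s,i)$. Put $\kappa=1$ if $s\ge1/2$ and $\kappa=3$ otherwise.*

*(i) Suppose that $s<1$ and $\kappa\alpha+iw(s)\le1$. Then $z$ is robust. More precisely, in every economy and for every $\eta\in[0,\infty)$, every optimal plan minimizes $c(a)+h(a)Y_t$ at almost every date, where*
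$$y(z_t)<Y_t\le\frac{p_ti_tL}{1-s_t}. \tag{3.6}$$
*Hence $a_t\le a^\dagger(z_t)\le a^*(z_t)$, and the first inequality is strict whenever $a^\dagger(z_t)$ is interior. Moreover $a^\infty(z)\le a^\dagger(z)$.*

*(ii) Suppose that $s\ge1$, or that $s<1$ and $\alpha+iw(s)>1$. Then $z$ is not robust. There is an economy in which $a^\infty(z)>a^*(z)$ and, for all large $\eta$, no optimal plan curtails activity.*

**Corollary 3.6 (Exact threshold).** *If $\sigma=1$, a state is robust if and only if $RS+\sqrt{RI}\le1$. For any $\sigma$, a state with $RS\ge1/2$ is robust if and only if $RS<1$ and*
$$I\le\bar I(S):=\left[\frac{1-\sigma}{S(1-\sigma+\sigma S)}+R\,w(RS)\right]^{-1}.$$
*A state with $RS<1/2$ is robust if $I\le\bar I(S)/3$, and is not robust if $I>\bar I(S)$.*

The strict inequality in (3.6) holds also for $\sigma=1$. Thus the planner still intervenes when testing is perfect.

The following heuristic explains the threshold. Let $\sigma=1$ and $c(a)\approx1-a$, with $L$ large and $\rho$ small. Agents stay at home until $iL=1$, which takes time $\log(iL)$. They then resume normal life at an expected cost of $1/(1-s)$. So $v_i\approx1/i$ and $v_s\approx1/(1-s)^2$. An extra infection lengthens the wait but makes the reopening safer, and the first effect dominates when $i\le(1-s)^2$.

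Part (ii) uses special preferences and short enforcement. Before herd immunity neither is needed.

**Theorem 3.7 (Encouragement before herd immunity).** *Let $\underline a=0$. Fix any $c$, any $\eta\in[0,\infty)$ and any state with $s>1$. For every sufficiently large $L$ there is $\rho_0>0$ such that, when $0<\rho<\rho_0$, no optimal plan curtails activity.*

## 4 Numerical illustration

PT calibrate $R=2.5$, $\sigma=0.4$ and $a_I=1$, so herd immunity is reached at $S=0.4$. The threshold is then exact for $S\ge0.2$. It equals about 0.6% at $S=0.35$, 2.2% at $S=0.3$ and 6.2% at $S=0.2$. With perfect testing the values are 0.625%, 2.5% and 10%. None of these numbers requires an estimate of risk aversion or of the value of life.

## 5 Concluding remarks

Whether every planner should curtail activity depends on the state of the epidemic, and weak enforcement alone does not settle the direction of policy. The exact threshold for $\sigma<1$ and $RS<1/2$ remains open. We have also not treated the finite population model of PT or their variant with perfect recall.

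## Appendix A Proofs

Differential relations hold almost everywhere. We often use Gronwall's inequality backward in time: if $-\dot x\ge C_tx$ with $C_t$ locally bounded, and $x$ is nonnegative (positive) at some date, then it is so at all earlier dates. Applied to differences, this gives the comparison principle for equations that are polynomial in the unknown.

### A.1 Preliminaries

Along an equilibrium path write $h=h(a_t)$ and
$$f=hi,\quad B=hs,\quad \zeta=1-\alpha,\quad D=1-B\zeta,\quad \pi=\dot m/m,\quad b=D-\pi.$$
Then $B\alpha=(1-p)f$, and
$$\dot U=-pfU,\qquad \tfrac{d}{dt}(pi)=-Dpi,\qquad \dot\alpha=(2f-D)\alpha,\qquad \dot y=-by. \tag{A.1}$$
The first three identities hold along any plan.

Away from the kinks of $\phi$, let $\vartheta=1+\theta y\phi'(y)/g(a)$. It equals $c''/(c''+\theta y)$ for interior $a$ and $1$ otherwise. Thus $0<\vartheta\le1$ and $K'=\vartheta h$. Put
$$j=yK'/m=\vartheta pf,\qquad k=-sy\,h'(a)\phi'(y)\ge0.$$
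Then
$$\ddot m=\rho\dot m-mjb,\qquad \dot\pi=(\rho-\pi)\pi-jb,\qquad \theta a\dot a=(1-\vartheta)hb. \tag{A.2}$$

**Lemma A.1.** *Let $Z_0=\{z: s<1,\ iL<|c'(1)|\}$. Every solution of (2.1) and (3.3) with $0<m\le L$ on $[0,\infty)$ enters $Z_0$ and stays there. On $Z_0$ the unique equilibrium is $a\equiv1$, with cost*
$$v^0=Lpi\,F(s,i),\qquad F(s,0)=\frac1{1+\rho-s}.$$
*The functions $F$ and $\nabla F$ are continuous in $(s,i,\rho)\in(0,1)\times[0,\infty)^2$.*

*Proof.* Since $i\to0$, eventually $a=1$. Then $s$ must fall below $1$, for otherwise $i$ would not decrease. The set $Z_0$ is invariant under every plan. On it $\lambda m<|c'(1)|$, so the best response is always $1$. Formula (3.1) gives
$$F=\int_0^\infty\exp\Bigl(\int_0^t(s-i-1-\rho)\Bigr)dt.$$

Under any fixed plan with $s_0<1$ we have $i_t\le i_0e^{-(1-s_0)t}$. For a solution $(\delta s,\delta i)$ of the linearization of (2.1), the norm $|\delta s|+|\delta i|/(1-s_0)$ grows at rate at most $i_t/(1-s_0)$. Hence
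$$\partial z_t/\partial z_0\text{ is bounded, uniformly in }t,\text{ in the plan, and on compact subsets of }(0,1)\times[0,\infty). \tag{A.3}$$
This justifies differentiating $F$ under the integral. ∎

**Lemma A.2.** *An equilibrium path spends zero time at each level of $y$.*

*Proof.* Suppose that $\{t:y_t=\bar y\}$ has positive measure. Freezing $a=\phi(\bar y)$ gives an analytic vector field in $(s,i,m)$, which agrees with the true field where $y=\bar y$. An absolutely continuous function has zero derivative almost everywhere on a level set. By induction, all Lie derivatives of $y$ along the frozen field vanish at almost every one of these dates. By analyticity, the frozen orbit through such a point keeps $y=\bar y$ forever. It therefore solves the true system and coincides with the equilibrium path. This contradicts $y\to0$. ∎

**Lemma A.3.** *Along an equilibrium path, $\pi\ge\min\{0,D\}$. There is $t_*\ge0$ such that $D<0$ before $t_*$ and $D>0$ after $t_*$.*

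*Proof.* If $D\le0$, then $h,\zeta>0$, and so
$$\tfrac d{dt}(s\zeta)=-fs\zeta-s\alpha(2f-D)<0. \tag{A.4}$$

Suppose that $\pi<0<b$ at some date. By (A.2), $\dot m$ is negative and nonincreasing as long as $b>0$. Since $m$ is bounded, $b$ reaches zero at a first later date. There $D=\pi<0$ and $\dot y=0$, so the Lipschitz functions $h$ and $K$ of $y$ have zero time derivative. Hence
$$\dot b=-h\tfrac d{dt}(s\zeta)-(\rho-\pi)\pi>0.$$
This is impossible at a first zero approached from above, which proves the first claim.

At a zero of $D$ we now have $\dot y=\pi y\ge0$, so the upper Dini derivatives of $h$ are nonpositive. By (A.4), $D$ crosses zero strictly upward. Finally, $D\to1-s_\infty>0$. ∎

### A.2 Proof of Theorem 3.2

**Step 1: linearization.** Fix an equilibrium path and a date $T$ with $z_T\in Z_0$. For initial values $(z,m)$ and parameters $(\rho,L)$ near the given ones, the solution is an equilibrium exactly when
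$$\Phi(z,m):=m_T-L+v^0(z_T)=0.$$

The difference of two nearby solutions with the same parameters solves a linear equation with bounded coefficients. As the initial values and parameters approach the given ones, these coefficients converge almost everywhere to the Jacobian along the path, by Lemma A.2. By dominated convergence, $\Phi$ is strictly differentiable in $(z,m)$ at the given point, and the limit is unaffected by letting the parameters vary as well.

Use the variations $x_1=\delta s/i$, $x_2=\delta i/i$ and $x_3=\delta m/m$, and put $x_0=\delta y/y=\alpha x_1+x_2+x_3$. The linearized system is
$$\dot x_2=fx_1-kx_0,\qquad \dot x_1=-\dot x_2-Bx_2+(1-B)x_1,\qquad \dot x_3=jx_0-(\pi-\rho)x_3.$$
Transport the tangent plane of the graph of $L-v^0$ backward by this system. At date $0$ the result is the kernel of the derivative of $\Phi$.

Consider the maximal interval, unbounded to the right, on which the plane is a graph $x_3=-\Gamma x_1-Px_2$. Once the theorem is proved, $P=iv_i/m$ and $\Gamma=iv_s/m$. Put
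$$E=P-\Gamma,\qquad G=\Gamma-\alpha P=\zeta P-E,\qquad q=j-kE.$$
The plane contains the velocity of the path, so
$$\pi=P-BE=DP+BG. \tag{A.5}$$
Differentiating the equation of the plane gives
$$-\dot P=q(1-P)+(\pi-\rho)P-B\Gamma, \tag{A.6}$$
$$-\dot E=q(\zeta-E)+(\pi-\rho-f)E-\Gamma, \tag{A.7}$$
$$-\dot G=(D+\pi-\rho-q-f)G+(1+\alpha)fP. \tag{A.8}$$
By (A.5), equation (A.7) is the scalar Riccati equation
$$-\dot E=(j-kE)(\zeta-E)+(1-B+\pi-\rho-f)E-\pi. \tag{A.9}$$
With $F_\infty=1/(1+\rho-s_\infty)$, Lemma A.1 gives, as $t\to\infty$,
$$P\sim piF_\infty,\qquad G\sim pi^2F_\infty^2,\qquad \pi\sim(1-s_\infty)P. \tag{A.10}$$

**Step 2: after $t_*$, we have $G>0$ and $E\le\max\{0,\zeta/2\}$.** Here $D>0$ and $\pi\ge0$. Substituting $P=(\pi-BG)/D$ turns (A.8) into a linear equation with a nonnegative source. So $G>0$ by (A.10).

Let $\ell(P)=P-P^2/2$ for $P\le1$, and $\ell(P)=1/2$ for $P\ge1$. Whenever $E>0$, we have $P=\pi+BE\ge0$ and $\zeta P=G+E>0$, so $P,\zeta>0$. It therefore suffices to show that $E\le\max\{0,\zeta\ell(P)\}$.

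This holds at late dates, because there $G>\zeta P^2/2$ by (A.10). If it fails somewhere, there is an interval $[t_0,t_1)$ on which $P,\zeta>0$ and $\Lambda:=\zeta\ell(P)-E<0$, with $\Lambda(t_1)=0$.

Compute $-\dot\Lambda$ from (A.6) and (A.7), substituting $\Gamma=P-E$, $\pi=P-BE$ and $q=j-kE$. The result is a polynomial in $E$ with bounded coefficients. Since $(1-P)\ell'=1-2\ell$, its value at $E=\zeta\ell$ is
$$(f-q)E+2\alpha f\ell+\rho\zeta(\ell-P\ell')+\Bigl[\Gamma(1-B\zeta\ell')-\pi\zeta(\ell-P\ell')-\alpha D\ell\Bigr].$$
The first three terms are nonnegative. In the bracket we have
$$\Gamma=\zeta(P-\ell)+\alpha P,\qquad \pi\le P,\qquad 1-B\zeta\ell'\ge\max\{1-\ell',D\}.$$
So the bracket is at least
$$\zeta\bigl[(P-\ell)(1-\ell')-P(\ell-P\ell')\bigr]+\alpha D(P-\ell)=\tfrac\zeta2(P-1)^++\alpha D(P-\ell)\ge0.$$
Hence $-\dot\Lambda\ge-C|\Lambda|$ on $[t_0,t_1]$. This contradicts $\Lambda(t_0)<0=\Lambda(t_1)$.

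**Step 3: before $t_*$, we have $E\le\zeta$.** Here $\zeta>0$, $B\ge1$ and $\pi\ge D$. At $E=\zeta$, the right side of (A.9) plus $\dot\zeta$ equals
$$\alpha(D-\pi)+(1-B-\rho-f)\zeta-2\alpha f\le0.$$
The claim follows by comparison backward from $t_*$.

Thus $E\le1$ throughout. The coefficient of $E^2$ in (A.9) is $k\ge0$, so $E$ is also bounded below on bounded intervals. By (A.5), $P$ and $\Gamma$ are bounded on such intervals too. The plane therefore remains a graph down to date $0$. In other words, $\partial_m\Phi\ne0$.

**Step 4: counting equilibria.** Let $(z_n,\rho_n,L_n)\to(z,\rho,L)$, and let $m_n$ be equilibrium initial values. By (3.2), a subsequence converges to some $m$, and the limiting solution obeys the outer bounds in (3.2). By Lemma A.1 it lies in $Z_0$ at some date $T$, and so do the approximating solutions. The identity $m_T=L-v^0(z_T)$ passes to the limit. Hence $m$ is an equilibrium value.

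Near each equilibrium value, $\Phi$ is strictly monotone in $m$, by strict differentiability and Step 3. Each equilibrium value is thus isolated, and continues uniquely to nearby $(z,\rho,L)$. By the previous paragraph, the number of equilibria is finite and locally constant. It equals one when $z\in Z_0$, and hence everywhere, by connectedness.

Strict differentiability also shows that $v$ is differentiable, with a jointly continuous gradient. ∎

### A.3 Proof of Theorem 3.5(i)

Write the given state as $(s_0,i_0)$. Let $\mathcal K$ be the set of states reachable from it under some plan.

**Step 1: reachable states.** Under every plan $s$ is nonincreasing and $i$ is strictly decreasing. Also $i_0\le(1-s_0)^2$. We distinguish two cases.

*Case 1: $s_0\ge1/2$.* The growth rate of $\alpha$ is at most $s+2i-1\le0$. Put $\bar\alpha=\alpha_0$ and $\bar w=w(s_0)$.

*Case 2: $s_0<1/2$.* We have $\int_0^tf\le(i_0-i_t)/(1-s_0)\le1-i_t/i_0$. Therefore
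$$\alpha_t\le\alpha_0\,\frac{i_t}{i_0}\,e^{2(1-i_t/i_0)}\le\frac e2\,\alpha_0.$$
Put $\bar\alpha=3\alpha_0/2$ and $\bar w=(1+\bar\alpha)w(s_0)$. Then $\bar\alpha+i_0\bar w\le\bar\alpha+(1+\bar\alpha)(1-2\bar\alpha)\le1$.

In both cases, on $\mathcal K$,
$$s+i<1,\qquad \alpha\le\bar\alpha,\qquad i\bar w\le\zeta,\qquad (1-s)\bar w\ge1+\alpha. \tag{A.11}$$
The third inequality is strict after date $0$.

**Step 2: an equation for the equilibrium externality.** Follow the equilibrium from any state of $\mathcal K$. It stays in $\mathcal K$. We have $D\ge1-s$ and $\pi\le K/m\le pi$, so $b>0$. Then (A.2) and (A.10) give $\pi>0$. Step 2 of Section A.2 gives $G>0$, and (A.5) gives $P<1$. Define
$$W=\frac{(1-\pi)G}{\pi(1-P)i},\qquad x=iW,\qquad \tau=1+\frac{B(\zeta-x)}b.$$
From (A.5),
$$\frac G{1-P}=\frac{\pi x}{1-\pi},\qquad \frac E{1-P}=\frac{\pi(\zeta-x)}b,\qquad \frac P{1-P}=\frac{\pi\tau}{1-\pi}. \tag{A.12}$$

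Differentiate $\log W$ using (A.2), (A.6) and (A.8). The terms in $q$ cancel, leaving $-\dot W=\mathcal F(t,W)$, where
$$\mathcal F=(1+\alpha)h\tau-W\left[pf+\frac{jb}{\pi(1-\pi)}+\frac{B\pi}{1-\pi}\Bigl(x+\alpha\tau-\frac{(\pi-\rho)(\zeta-x)}b\Bigr)\right].$$
We regard $\mathcal F$ as a polynomial in $W$, through $x$ and $\tau$.

Consider any value $W\in[1/(1-s),\zeta/i]$. Then $\pi\le i\le xD$, so $b\ge D(1-x)$ and $0\le(\zeta-x)/b\le\zeta/D$. It follows that $1\le\tau\le1/D$, and that the last term in the bracket is nonnegative. Also $pf\ge h\pi$ and $j\ge\vartheta h\pi$. Put
$$\mu_1=h(\pi+\vartheta b),\qquad \mu_2=(1-\vartheta)hb=\theta a\dot a,\qquad Q=\frac{1+\alpha}{D^2}.$$
Both $\mu_1$ and $\mu_2$ are nonnegative, and $\mu_1+\mu_2=hD$. For such $W$ we obtain
$$\mathcal F(t,W)\le\mu_1(Q-W)+\mu_2Q. \tag{A.13}$$

**Step 3: $W\le\bar w$.** Let $\bar D=1-s_0h(a_t)$, so that $D\ge\zeta\bar D+\alpha\ge\bar D$. Define
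$$\omega_t=\frac1{(1-s_0)^2}+\int_{a_t}^1\frac{\theta a\,da}{(1-s_0h(a))^2},\qquad\text{so that}\qquad -\dot\omega=\frac{\mu_2}{\bar D^2}.$$
Set $\bar W=\omega-\alpha h$ in Case 1 and $\bar W=(1+\bar\alpha)\omega$ in Case 2. In both cases $1/(1-s)\le\bar W\le\bar w\le\zeta/i$. We claim that $\mathcal F(t,\bar W)\le-\dot{\bar W}$.

In Case 2 this follows from (A.13) and $Q\le(1+\bar\alpha)/\bar D^2\le\bar W$.

In Case 1 we have $\dot a\ge0$, so $\dot h\ge2\mu_2$. Also $h\dot\alpha\ge-\alpha(\mu_1+\mu_2)$. Thus
$$-\dot{\bar W}\ge\mu_2(\bar D^{-2}+\alpha)-\mu_1\alpha.$$
By (A.13), it suffices to check that $Q\le\bar D^{-2}+\alpha$ and $Q\le\bar W-\alpha$. By convexity, $D^{-2}\le\zeta\bar D^{-2}+\alpha$, and therefore
$$Q\le(1-\alpha^2)\bar D^{-2}+\alpha+\alpha^2\le\bar D^{-2}+\alpha.$$
Since $s_0\ge1/2$, we also have $D\ge(1-s_0)(1+\alpha)$, and therefore
$$Q\le\frac{1-\alpha/2}{(1-s_0)^2}\le\frac1{(1-s_0)^2}-2\alpha\le\bar W-\alpha.$$
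This proves the claim.

By (A.10), $\lim W\le(1-s_\infty)^{-2}<(1-s_0)^{-2}\le\lim\bar W$. Comparison gives $W\le\bar W\le\bar w$ at all dates.

Now (A.12) yields $E\ge0$, $P>0$ and $G/P=x/\tau\le i\bar w$. Moreover $Y^\infty/m=pi+sE\ge\pi+BE=P$. Writing $\chi=(1-p)/s$, we have shown that on $\mathcal K$
$$0<iv_i\le Y^\infty,\qquad 0<v_s\le(\chi+\bar w)\,iv_i. \tag{A.14}$$
Since $E\ge0$, we also have $Y^\infty\ge y$, and so $a^\infty\le a^\dagger$.

**Step 4: the planner's shadow prices.** Fix $\eta$ and an optimal plan. From now on $h,f,B,D$ refer to this plan. Let $V(t,z)$ be the cost of following its continuation from date $t$ and state $z$. By (A.3), Lemma A.1 and Theorem 3.2, $V(t,\cdot)$ is $C^1$ near $z_t$, with a gradient bounded uniformly in $t$. Along the path put
$$N=L-V,\qquad \Psi=iV_i,\qquad \Xi=V_s,\qquad Y=piN+s(\Psi-i\Xi).$$

A needle variation shows that $a_t$ minimizes $c(a)+h(a)Y_t$ almost everywhere. Comparison with $a=1$ gives
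$$c(a_t)\le(1-h)Y. \tag{A.15}$$
The continuation of the plan is optimal, and following the equilibrium costs $v$ by (3.5). Hence $m(z_t)\le N\le L$.

Since $Y=O(i)$, eventually $a_t=1$ and $z_t\in Z_0$. At all late dates, therefore, $V(t,\cdot)=v$ near $z_t$.

Let $\mathcal Dx=(\rho+\eta+pf)x-\dot x$. The equation for $N$ and the adjoint equations are
$$\begin{aligned}
\mathcal DN&=\rho L-c+\eta m,\\
\mathcal D\Psi&=h(piN-si\Xi)+\eta\,iv_i,\\
\mathcal D\Xi&=\chi pfN+h(\Psi-i\Xi)+\eta v_s.
\end{aligned}$$
Note that $piN-si\Xi=Y-s\Psi$. Combining the three equations with (A.1) gives
$$\mathcal DY=pi(\rho L-c)+(Y-s\Psi)+\eta Y^\infty.$$

**Step 5: the planner inherits (A.14).** We apply the backward Gronwall inequality four times. Each time, (A.14) supplies both the sign at late dates and the sign of the term in $\eta$.

First, $Y-s\Psi=(1-s)Y+s(Y-\Psi)$, so (A.15) gives
$$\mathcal D(Y-\Psi)\ge(1-s-pi)\,c+(1-h)s\,(Y-\Psi).$$
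Hence $Y\ge\Psi$. Second, $\mathcal D\Psi\ge h(1-s)\Psi$, so $\Psi>0$.

Third, let $X=(\chi+\bar w)\Psi-\Xi$. Since $\dot\chi=(1+p)h\alpha$, we have
$$\begin{aligned}
\mathcal DX&\ge h\bigl[\bar w(Y-s\Psi)-\Psi-(1+p)\alpha\Psi+pi\Xi\bigr]\\
&\ge h\bigl[(1-s)\bar w-1-\alpha+pi\bar w\bigr]\Psi-pfX\ \ge\ -pfX,
\end{aligned}$$
where the last step uses (A.11). Hence $X\ge0$. For $t>0$ it follows that
$$\Psi-i\Xi=(\zeta-i\bar w)\Psi+iX>0.$$
Together with $N\ge m$, this gives $Y>y$.

Fourth, $\mathcal D\Xi\ge0$, so $\Xi\ge0$. Then $(1-s)Y\le Y-s\Psi=piN-si\Xi\le piL$.

This proves (3.6). The statements about $a_t$ follow because $c+hY$ is strictly convex and $h'>0$. ∎

### A.4 Proof of Theorem 3.5(ii)

**Lemma A.4.** *Let $\underline a=0$, let $c(0)$ stay bounded, and let the initial state range over a compact set. As $L\to\infty$, uniformly in $\rho\ge0$ and over plans that curtail activity,*
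$$\sup_tf_t=O(1/L),\qquad s_\infty\ge\min\{s_0,1\}-o(1).$$

*Proof.* By (2.2) and (3.2), $f\le h(a^*)y/(pm)\le c(0)/(pm)=O(1/L)$. Hence $s$ falls by $o(1)$ before date $\log L$. Since $\dot i=fs-i$, we have $i=O(1/L)$ from that date on. After any such date $t$ with $s_t\le1-\delta$, the further fall of $s$ is at most $i_t/\delta$. As $\delta>0$ is arbitrary, the claim follows. ∎

Write $z=(s_0,i_0)$. Take $\underline a=0$, $\rho=0$ and, for $n\ge2$,
$$c_n(a)=1-a+\tfrac1n\bigl[(1-a)^2+(1-a)^{n^2}\bigr].$$
Then $c_n'(1)=-1$, $c_n(0)\to1$ and $|c_n'(0)|\to\infty$. Also $c_n'\to-1$ locally uniformly on $(0,1]$. By Theorem 3.2 and (3.2), we can choose $L_n\to\infty$ with
$$(1-\theta)\,y(z)=|c_n'(0)|.$$
Then $a^*(z)=0$.

It suffices to find $n$ with $E<0$ at $z$. Indeed, then $Y^\infty(z)<y(z)$, so $\partial_aH(0,z)<0$ and $a^\infty(z)>a^*(z)$. By Theorem 3.2 this inequality persists for small $\rho>0$. Proposition 3.3 and the continuity of $a^*$ then give the statement for large $\eta$.

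Suppose instead that $E\ge0$ at $z$ for every $n$. Follow the equilibrium from $z$. Below, constants $C$ do not depend on $n$ or $t$.

**Step 1: a monotone quantity.** At date $0$ we have $D=1$, so $D>0$ and $G>0$ throughout. Since $\rho=0$, we have $\pi=K/m\ge pf\ge j\zeta$. The constant term in (A.9) is therefore nonpositive, and $E\ge0$ persists forward in time. Consequently $q\le pf$ and $P\ge G$.

Put $\Theta=UmG/(pi)>0$. By (A.1) and (A.8),
$$-\dot\Theta\ge\frac Up\,hm(P-G)\ge0. \tag{A.16}$$
At date $0$ we have $G\le\zeta P$ and $mP=m\pi=c_n(0)$. Hence
$$\Theta_0\le\frac{U_0}{p_0}\cdot\frac{\zeta_0\,c_n(0)}{i_0}. \tag{A.17}$$
In particular $mG\le Ci\le Cy/L_n$ at all dates. By (A.5),
$$Dm(P-G)=K-(B+D)mG\ge K-Cy/L_n. \tag{A.18}$$

**Step 2: a lower bound.** Let $\bar y=1/(1-\theta)$ and $s^*=\min\{s_0,1\}$. After the last date at which $y=\bar y$, we have $\alpha=O(1/L_n)$. By Lemma A.4, there are positive $\delta_n\to0$ such that $D\le1-s^*h+\delta_n$ at those dates. Also $-\dot y/y=b\le D$. So (A.16) and (A.18) give
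$$\Theta_0\ge\Bigl(\inf_t\frac Up\Bigr)\int_0^{\bar y}\frac{h\,(K-Cy/L_n)^+}{(1-s^*h+\delta_n)^2}\,\frac{dy}y,$$
where $h$ and $K$ are viewed as functions of $y$.

For $y\le1$ we have $h=1$ and $K=y$. For $1<y<\bar y$, the action converges to the solution of $yg(a)=1$, and $K\to1$. Under this substitution $h\,dy/y=-\theta a\,da$. By Fatou's lemma, the lower limit of the integral is at least $w(s^*)$, where $w(1)=\infty$.

The factor $\inf_t U/p$ is bounded away from zero, so (A.17) forces $s_0<1$. By Lemma A.4 the factor then tends to $U_0/p_0$. We conclude that $i_0w(s_0)\le\zeta_0$, contrary to the hypothesis. ∎

### A.5 Proof of Theorem 3.7

**Step 1: the equilibrium for large $L$.** Let $\rho=0$. For $s>1$, define $a^\circ(s)\in(0,1)$ by $sh(a^\circ)=1$, and let $y^\circ(s)=|c'(a^\circ)|/g(a^\circ)$. We claim that, as $L\to\infty$,
$$\frac{Um}L\to\Pi(s):=U(1)\exp\left(-\int_1^s\frac{c(a^\circ)}{h(a^\circ)y^\circ}\,\frac{p}{s'}\,ds'\right), \tag{A.19}$$
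locally uniformly on $\{s>1,\ i>0\}$. The integrand is evaluated at $s'$. Note that $\Pi$ is strictly decreasing.

Since $\frac d{dt}\log(Um)=c/m$, we have
$$\log(U_0m_0/L)=\log U(s_\infty)-\int_0^\infty\frac cm\,dt.$$
By Lemmas A.1 and A.4, $s_\infty\to1$. Where $h>0$, we have $(c/m)\,dt=-\dfrac c{hy}\dfrac ps\,ds$. Moreover
$$\dot y/y=sh-1+O(1/L),\qquad \dot s=O(1/L).$$

Fix a small $\delta>0$. Suppose that $s\ge1+\delta$ and $|\log(y/y^\circ(s))|\ge\delta$. Then $sh-1$ is bounded away from zero and has the sign opposite to that of the logarithm. So within time $O(\log L)$ the path enters the band $|\log(y/y^\circ)|\le\delta$, and it stays there until $s=1+\delta$. The period before entry contributes $o(1)$ to the integral and to the fall in $s$.

Once $s\le1+\delta$, the variable $y$ cannot exceed $e^\delta y^\circ(1+\delta)$. Hence $c/(hy)$ is bounded, and this last period contributes $O(\delta)+o(1)$. Letting $\delta\to0$ proves (A.19).

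**Step 2: the case $\eta>0$.** Integrating (3.4) by parts gives
$$U_0\,\frac{L-V}L=\int_0^\infty e^{-(\rho+\eta)t}\,U_t\Bigl[\rho-\frac{c(a_t)}L+\eta\,\frac{m(z_t)}L\Bigr]dt.$$
Let first $\rho\to0$, using Theorem 3.2, and then $L\to\infty$. The tails of the integral are uniformly small. By Lemma A.4 and (A.19), the right side tends to $\Pi(s_0)$, uniformly over plans that curtail activity.

Consider instead the plan that sets $a=1$ until $s=(1+s_0)/2$ and $a=0$ afterward. Its limit is $\int_0^\infty\eta e^{-\eta t}\Pi(s_t)\,dt>\Pi(s_0)$. So no plan that curtails activity is optimal.

**Step 3: the case $\eta=0$.** Now $U_0V=\int_0^\infty e^{-\rho t}(Uc-L\dot U)\,dt$. Fix a small $\delta>0$. Consider the plan that sets $a=1$ until $s=1-\delta$, then $a=0$ for a time $\log L$, and then $a=1$. It achieves
$$U_0V\le L\bigl[U(s_0)-U(1-\delta)\bigr]+O(\log L). \tag{A.20}$$

Every plan satisfies $\int_0^t(sh-1)=\log(i_t/i_0)\le C$ and $c\ge|c'(1)|(1-h)/2$. Hence there is $c_1>0$ such that, whenever $s_t\ge s'>1$,
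$$\int_0^tUc\ \ge\ c_1\bigl[(1-1/s')\,t-C\bigr]. \tag{A.21}$$

Take a plan that curtails activity, and let $\rho\le L^{-3}$. If $s>1+\delta$ at date $L^2$, then by (A.21) its cost is at least of order $L^2$, which exceeds (A.20).

Otherwise, by Lemma A.4, the plan needs a time at least of order $L$ to reach $s'=(1+s_0)/2$. By (A.21), for large $L$,
$$U_0V\ge e^{-1/L}L\bigl[U(s_0)-U(1+\delta)+c_2\bigr],$$
where $c_2>0$ does not depend on $\delta$. For small $\delta$ and large $L$, this also exceeds (A.20). ∎
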